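\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\xc}{\xi_{\rm can}}
\newcommand{\hr}{\widehat\rho}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\slk}{sl}

\begin{document}
\title{The Casson invariant formula for Stein fillings of singularity links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every integral homology sphere link of a normal surface
singularity has a simply connected Stein filling with trivial canonical
bundle whose signature is eight times the Casson invariant. No semigroup
condition is needed, and the filling need not be the Milnor fiber of any
singularity. We also show that the other properties of this filling do not
determine its signature: for Seifert homology spheres, the ratios
$\sigma/8\lambda$ of such fillings are dense in the positive real numbers.
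\end{abstract}

\maketitle

\section{Introduction}

\no In \cite{NW1}, Neumann and Wahl proposed the following relation between
a singularity and its link.\\

\no {\bf Casson Invariant Conjecture.} {\em If the link $\Sigma$ of an
isolated complete intersection surface singularity is an integral homology
sphere, then the Milnor fiber has signature $8\lambda(\Sigma)$, where
$\lambda$ is the Casson invariant.}\\

Fintushel and Stern \cite{FS} found this formula for Brieskorn
hypersurfaces. It was extended to Brieskorn complete intersections in
\cite{NW1,FMS}, to splice type singularities with nodes in a line in
\cite{NW2}, and to all splice type singularities by N\'emethi and Okuma
\cite{NO}. A splice type singularity with link $\Sigma$ exists only if
$\Sigma$ satisfies the {\em semigroup condition} of \cite{NW2}, so these
results do not reach the other links. The analogous formula for the
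geometric genus of Gorenstein singularities is false \cite{LMN}.

Two expectations behind the conjecture are explained in the introduction
of \cite{NW2}. The first is that the Milnor fiber is a $4$--manifold which
can be built from $\Sigma$ alone. For splice type singularities this became
the Milnor Fiber Conjecture, a proof of which is outlined by Cueto,
Popescu-Pampu and Stepanov in \cite{CPS}. The second is that the formula
might have a symplectic or gauge theoretic proof.

We study both expectations for Stein fillings. The link carries a contact
structure $\xc$, which depends only on its oriented topological type
\cite{CNP}. The Milnor fiber of a complete intersection is a simply
connected Stein filling of $(\Sigma,\xc)$ with trivial canonical bundle.
Our main result produces such a filling, with the predicted signature, for
every link.\\

\no {\bf Theorem A.} {\em Let $\Sigma$ be an integral homology sphere which
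is the link of a normal surface singularity. Then $(\Sigma,\xc)$ has a
simply connected Stein filling $F$ with trivial canonical bundle such that
$$\sigma(F)=8\lambda(\Sigma).$$
Moreover, the knot associated with any leaf of the splice diagram bounds a
smooth curve in $F$ which is cut out by a holomorphic function and whose
genus is the genus of the knot.}\\

A complete intersection satisfies the conjecture exactly when its Milnor
fiber is homeomorphic to $F$, see (\ref{cor}). In general $F$ does not come
from a singularity: in (\ref{ex}) we give a link for which it is not
homeomorphic to the Milnor fiber of any smoothing. The second result shows
that the signature is not forced by the other properties.\\

\no {\bf Theorem B.} {\em Let $\Sigma\neq S^3$ run over the Seifert
homology sphere links, and $F$ over the simply connected Stein fillings of
$(\Sigma,\xc)$ with trivial canonical bundle. Then every positive real
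number is a limit of ratios $\sigma(F)/8\lambda(\Sigma)$. The Brieskorn
spheres $\Sigma(3,5,16)$ and $\Sigma(2,9,19)$ have such fillings of
signature $8\lambda-16$ and $8\lambda+16$ respectively.}\\

Thus for this class of fillings the Casson invariant formula can always be
realized, but neither of its inequalities holds in general, even up to a
constant factor. Also, Rokhlin's congruence $\sigma\equiv 8\lambda
\pmod{16}$ cannot be improved. These are statements about fillings; we do
not decide the conjecture itself.

The proof of Theorem A adds one node at a time to the splice diagram. The
underlying smooth operation is modelled on the pasting construction of
\cite[\S 6]{NW2}, and the additivity of the signature under that
construction is due to Neumann and Wahl. The new point is to perform it
holomorphically, with a strictly pseudoconvex boundary. To splice
singularities one needs a function of prescribed order on a singular end
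curve, and this is the source of the semigroup condition. In a filling the
end curve is a smooth open Riemann surface, on which every divisor is
principal. The contact structure is then recognized by a theorem of Etnyre
and Van Horn-Morris \cite{EV}.

Theorem B uses the familiar method of substitution in positive
factorizations; see \cite{PS,BNP} for earlier Stein fillings which are not
Milnor fibers. Our factorizations come from classical pairs of
singularities with the same link and different Milnor numbers (cf.
\cite{La}). We match them using the framings of their Milnor curves (cf.
\cite{PCS}).

Section 2 recalls splice diagrams and the contact geometry we need. Section
3 contains the analytic part of the proof of Theorem A, and section 4 the
topological part. Theorem B is proved in section 5.

\section{Splice diagrams and contact boundaries (review)}

\subsection{Splice diagrams}\label{diag}
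By a {\em diagram} $\Delta$ we mean a finite tree whose vertices have
valency $\delta_v=1$ ({\em leaves}) or $\delta_v\ge3$ ({\em nodes}), with
pairwise coprime positive weights on the edges around each node. Any weight
may equal $1$, and we impose no condition on the edge determinants. A
diagram determines an oriented integral homology sphere $\Sigma(\Delta)$
with an oriented knot $K_w$ for each leaf $w$ \cite{EN}. A single edge
represents the positive Hopf link in $S^3$.

For a leaf $w$ and a vertex $v\ne w$, let $\ell_{wv}$ be the product of the
weights adjacent to, but not on, the path from $w$ to $v$. By \cite[\S
11]{EN}, $K_w$ is fibered, and its fiber has Euler characteristic
\begin{equation}\label{eq:chi}
\chi_w=\sum_{v\neq w}(2-\delta_v)\,\ell_{wv}.
\end{equation}

Let $d_0,\dots,d_k$ ($k\geq 2$) be pairwise coprime positive integers. We
say that $\Delta'$ is obtained from $\Delta$ by {\em grafting} at the leaf
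$w$ if $w$ becomes a node, with weight $d_0$ on the old edge and weights
$d_1,\dots,d_k$ on edges leading to $k$ new leaves. Then $\Sigma(\Delta')$
is the splice of $\Sigma(\Delta)$ and $\Sigma(d_0,\dots,d_k)$ along $K_w$
and the fiber of order $d_0$. That is, the two knot exteriors are glued so
that meridians and longitudes are interchanged. Every diagram is obtained
from a single edge by repeated grafting.

The Casson invariant, normalized by $\lambda(\Sigma(2,3,5))=-1$, is
additive under splicing \cite{FM}.

\subsection{Singularity links}\label{links}
Let $\Sigma\neq S^3$ be an integral homology sphere which is the link of
$(X,o)$. Let $\tX$ be the minimal good resolution, with exceptional divisor
$E=\bigcup E_v$. Put $(m_{vw})=-(E_v\cdot E_w)^{-1}$ and
$E_w^*=\sum_vm_{vw}E_v$. Then $\Sigma=\Sigma(\Delta)$, where the tree
$\Delta$ is the dual graph with its vertices of valency two suppressed
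\cite{EN,NW2}. For a leaf $w$, the knot $K_w$ is the boundary of a smooth
curve transverse to $E_w$ at a general point, and $\ell_{wv}=m_{wv}$.

\subsection{Brieskorn complete intersections}\label{bci}
Fix $d_0,\dots,d_k$ as above and distinct numbers
$\alpha_1,\dots,\alpha_k\in\C$. Put $A=d_1\cdots d_k$. For $c\in\C^k$ set
$$V_c=\{(y_0,u,y_1,\dots,y_k)\ |\ y_e^{d_e}=u+\alpha_ey_0^{d_0}+c_e,\quad
1\le e\le k\}.$$
Then $V_0$ is a Brieskorn complete intersection with link
$\Sigma(d_0,\dots,d_k)$, and $y_e$ cuts out the fiber $K_e$ of order $d_e$
($0\le e\le k$). Its Milnor fiber is simply connected and has signature
$8\lambda$ \cite{FS,NW1,FMS}.

Call $c$ {\em general} if no three of the lines $s=0$ and
$u+\alpha_es+c_e=0$ in the $(s,u)$--plane are concurrent. Then $V_c$ is
smooth, and the curves $y_e=0$ are smooth with normal crossings. The
critical points of $y_0$, both on $V_c$ and on the curves $y_e=0$ with
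$e\geq1$, lie where two of $y_1,\dots,y_k$ vanish. At such points $y_0$
tends to $0$ with $c$.

Suppose that $|\alpha_ey_0^{d_0}+c_e|\le R^A/2$ for all $e$ and all
$|y_0|\le r_1$. Then $(y_0,t)$, with $|y_0|\le r_1$ and $|t|\ge R$, are
coordinates on $V_c\cap\{|y_0|\le r_1,\ |u|\ge R^A\}$ via
\begin{equation}\label{eq:end}
u=t^A,\qquad
y_e=t^{A/d_e}\bigl(1+(\alpha_ey_0^{d_0}+c_e)\,t^{-A}\bigr)^{1/d_e}.
\end{equation}
Indeed, both sides are $A$--fold covers of a domain in the
$(y_0,u)$--plane, and the map is injective since the numbers $A/d_e$ have
no common factor. In particular, a general fiber of $y_0$ has one end. Its
genus $g'$ is given by the Hurwitz formula:
\begin{equation}\label{eq:genus}
1-2g'=(1-k)A+\sum_{e=1}^kA/d_e.
\end{equation}

For $0<r\le r_1$ and for general $c$ sufficiently close to $0$, the set
\begin{equation}\label{eq:M}
M=V_c\cap\{|y_0|\le r,\ |u|\le (2R)^A\}
\end{equation}
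is the Milnor fiber, after rounding corners. This holds because, for $c=0$,
both boundary faces are transverse to the orbits of
$\mathbb R_{>0}\subset\C^*$. The face $|t|=2R$ of $\partial M$ is a tubular
neighborhood of $K_0$, and the face $|y_0|=r$ is the exterior of $K_0$.

\subsection{Contact boundaries}\label{contact}
A {\em Stein domain} is a compact set $F=\{\rho\le0\}$ in a complex surface
$U$, where $\rho$ is smooth and strictly plurisubharmonic, and $0$ is a
regular value. After shrinking we may assume that $U$ is Stein. Then
topologically trivial line bundles on $U$ are holomorphically trivial. The
complex tangencies of $\partial F$ form a contact structure $\xi$, and $F$
is a {\em Stein filling} of it. We use the following results.

\begin{enumerate}
\item The structure $\xc$ is Stein fillable \cite{BO}. A Stein fillable
structure is tight and has zero Giroux torsion \cite{Ga}.
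\item Let $\xi$ be tight with zero Giroux torsion. If a fibered knot with
fiber $G$ has a transverse representative with self-linking number
$\slk=-\chi(G)$, then its open book supports $\xi$ \cite[(1.2)]{EV}. An
open book determines the structure it supports up to isotopy \cite{Gi}.
\item The number $c_1^2-2\chi-3\sigma$ is the same for all compact complex
surfaces with a given contact homology sphere as strictly pseudoconvex
boundary \cite[\S4]{Go}.
\end{enumerate}

Self-linking numbers will be computed by the following form of the
adjunction formula.

\subsection{Lemma}\label{l:sl}
{\em Let $W$ be a compact complex surface whose boundary is a strictly
pseudoconvex integral homology sphere. Let $C\subset W$ be a smooth complex
curve, transverse to $\partial W$, with connected boundary $K$. Let $Z$ be
a compact subset of the interior of $W$ with $Z\cap C$ finite. Suppose that
on $W\setminus Z$ we have a nowhere vanishing continuous $(2,0)$--form
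$\omega$, and a smooth function $f$ with zero set $C\setminus Z$ such that
$df$ is complex linear and nonzero along this set. Define the $1$--form
$\theta$ on $C\setminus Z$ by $\omega=\theta\wedge df$, and let $\nu$ be
the sum of its orders (local winding numbers) at the points of $Z\cap C$.
Then $$\slk(K)=-\chi(C)-\nu.$$}

\begin{proof}
Let $n$ be an outward vector field along $\partial W$, tangent to $C$ along
$K$. The equation $\omega(n,v)=1$ defines a nowhere vanishing section $v$
of $\xi$. Along $K$ it reads $\theta(n)\,df(v)=1$. The linking number of
$K$ with its push-off along $v$ is the winding number of $f$ on the
push-off, hence that of $df(v)$ on $K$. By the Poincar\'e--Hopf theorem,
$\theta(n)$ has winding number $\chi(C)+\nu$.
\end{proof}

\section{Holomorphic splicing}

\subsection{Definition}\label{def}
A {\em filling of the diagram} $\Delta$ is a Stein domain $F\subset U$
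together with a smooth closed complex curve $C_w\subset U$ for each leaf
$w$, with the following properties. We write $G_w=C_w\cap F$.
\begin{enumerate}
\item The curves have normal crossings, are transverse to $\partial F$, and
do not meet each other on $\partial F$.
\item The canonical bundle and all the bundles $\cO(C_w)$ are topologically
trivial.
\item $(\partial F,\{\partial G_w\})\cong(\Sigma(\Delta),\{K_w\})$, with
orientations.
\item $\chi(G_w)=\chi_w$ for every $w$.
\item $F$ is simply connected and $\sigma(F)=8\lambda(\Sigma(\Delta))$.
\end{enumerate}
Each $G_w$ is then connected, since $F$ contains no closed complex curve.

Fix a filling of $\Delta$, and let $\Delta'$ be obtained by grafting at a
leaf $w$ with weights $d_0,\dots,d_k$. In this section we construct a Stein
domain $F'$, with curves indexed by the leaves of $\Delta'$, which
satisfies (1) and (2). We write $C=C_w$, $G=G_w$, $K=\partial G$, and we
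let $g$ be the genus of $G$.

\subsection{A tube around the end curve}\label{tube}
Shrink $U$ so that $\rho\colon U\to(-\infty,4\kappa)$ is proper for a small
$\kappa>0$. We may assume that in $\{|\rho|<4\kappa\}$ the curves are
disjoint, and that neither $\rho$ nor its restrictions to the curves have
critical points there. Since $U$ is Stein, it carries a nowhere vanishing
holomorphic $2$--form $\omega$, and each $C_{w'}$ is the divisor of a
holomorphic function $f_{w'}$. Put
$$f=f_w,\qquad B=C\cap\{\rho<3\kappa\},\qquad \rho_0=\rho|_B .$$

The sheaf of holomorphic vector fields tangent to all $C_{w'}$ with $w'\ne
w$ maps onto $\cO_C$ by $\zeta\mapsto\zeta(f)|_C$, because the crossings
are normal. By Cartan's Theorem B it has a global section $\zeta$ with
$\zeta(f)|_C=1$. The flow of $\zeta/\zeta(f)$ identifies a neighborhood of
$B$ with
$$T=B\times\{|z|<z_0\}.$$
Here $f=z$, and the other curves meet $T$ in discs $\{x\}\times\{|z|<z_0\}$.
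After decreasing $z_0$ we have:
\begin{itemize}
\item $|\rho-\rho_0|<\kappa/4$ on $T$;
\item $T$ contains every point with $\rho\le5\kappa/2$ and $|f|<z_0$;
\item on $\{|\rho|<2\kappa\}$ there is a smooth real vector field $Y$,
tangent to all the curves, with $Y\rho>0$, which on $T$ is pulled back from
$B$ and satisfies $Y\rho_0>0$.
\end{itemize}
The last field is obtained by a partition of unity.

Let $\beta(|z|)\in[0,1]$ be a cutoff function, equal to $0$ for $|z|\le
z_0/2$ and to $1$ near $|z|=z_0$. On $\{\rho<5\kappa/2\}$ define
$\hr=\rho_0+\beta\cdot(\rho-\rho_0)$ in $T$, and $\hr=\rho$ outside $T$.
Set $\widehat U=\{\hr<2\kappa\}$. Then $Y\hr>0$ on the compact collar
$\{|\hr|\le\kappa\}$. Every trajectory of $Y$ crosses this collar and meets
$\{\rho=0\}$ exactly once. Sliding along $Y$ therefore identifies $F$ with
$\widehat F=\{\hr\le0\}$, preserving the curves. The function $\hr$ will be
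used only to keep track of the topology.

\subsection{The piece to be inserted}\label{piece}
Choose a point $x_0\in G$ with $\rho(x_0)<-3\kappa$ which lies on no other
curve. Choose also a compact subsurface $G^\circ$ of the interior of $G$
which is a deformation retract of $G$ and does not contain $x_0$.

On the open Riemann surface $C$ every divisor is principal, and every class
in $H^1(C,\Z)$ is represented by a nowhere vanishing holomorphic function.
Hence there is a holomorphic function $p$ on $C$ such that
$$\operatorname{div}(p)=x_0,\qquad
p\colon G^\circ\to\C^*\ \text{ is null-homotopic}.$$
Let $r_1=\sup_B|p|$. For small $r>0$ the set $D=B\cap\{|p|\le r\}$ is a
closed disc with coordinate $p$. It is disjoint from $G^\circ$, from the
other curves and from $\{\rho\ge-3\kappa\}$.

Fix $R\geq1$ as in (\ref{bci}), valid for all small $c$. Then fix a general
$c$ so small that \eqref{eq:M} is the Milnor fiber, and that two of
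$y_1,\dots,y_k$ vanish simultaneously only over $|y_0|<r$. Define
\begin{equation}\label{eq:P}
P=\{(x,u,y_1,\dots,y_k)\in B\times\C^{k+1}\ |\
y_e^{d_e}=u+\alpha_e\,p(x)^{d_0}+c_e,\quad 1\le e\le k\}.
\end{equation}
This is the pull-back of $y_0\colon V_c\to\C$ by $p$. Near $D$ it is an
open subset of $V_c$. Over $B\setminus D$ at most one $y_e$ vanishes at
each point. There $P\to B$ is a submersion, and the curves $y_e=0$ are
disjoint and unramified over $B$. So $P$ is smooth. By \eqref{eq:end}, its
part $\{|u|\ge R^A\}$ is $B\times\{|t|\ge R\}$.

\subsection{The gluing}\label{glue}
For small $\varepsilon>0$ put
$$U_1=\widehat U\setminus\{|f|\le\varepsilon R\},\qquad
U_2=P\cap\{\rho_0<2\kappa,\ |u|<(z_0/2\varepsilon)^A\}.$$
Glue $U_1$ and $U_2$ along $\{R<|t|<z_0/2\varepsilon\}$ by
$(x,z)=(x,\varepsilon t)$. The result is a complex surface $U'$. The
function $\hr$ extends to $U'$ as $\rho_0$ on $U_2$, and it is proper as a
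map to $(-\infty,2\kappa)$. Put $\widehat F'=\{\hr\le0\}\subset U'$.

For an old leaf $w'\neq w$, let $C'_{w'}$ be the union of $C_{w'}\cap U_1$
and the fibers of $U_2\to B$ over the points of $C\cap C_{w'}$. For a new
leaf $e\in\{1,\dots,k\}$, let $C'_e=\{y_e=0\}\subset U_2$. By (\ref{bci})
and (\ref{piece}) these curves are smooth, have normal crossings, and are
disjoint in the collar $\{|\hr|\le\kappa\}$.

Over $\{|\rho_0|\le\kappa\}$, lift $Y$ to a vector field on $P$ which is
tangent to the curves $y_e=0$ and annihilates $t$ where $|t|\ge R$. We
choose this lift independently of $\varepsilon$. It agrees with $Y$ on the
overlap, so we obtain a vector field $Y$ on the collar of $U'$, tangent to
all the curves.

\subsection{Proposition}\label{p:stein}
{\em For small $\varepsilon$ there is a Stein domain $F'\subset U'$ whose
boundary lies in the collar and is transverse to $Y$, and such that sliding
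along $Y$ identifies $F'$ with $\widehat F'$. In particular, $F'$ satisfies
{\rm (\ref{def})(1)}.}

\begin{proof}
The function
$$\psi=\frac1{2A}\log\Bigl(1+|u|^2+\sum_{e=1}^k|y_e|^2\Bigr)$$
is strictly plurisubharmonic on $\C^{k+1}$. By \eqref{eq:end} there is a
constant $b$ with $\bigl|\psi-\log|t|\bigr|\le b$ on $B\times\{|t|\ge R\}$.
Extend $t$ to $U_1$ as $f/\varepsilon$, and put
$$R_1=2R,\qquad R_2=R_1\exp(2b+4),\qquad
\varphi=2\log|t|-\log R_1-b-2 .$$
Then $\varphi$ is pluriharmonic on $U_1$. On the overlap,
$\varphi\le\psi-2$ for $|t|\le R_1$, and $\varphi\ge\psi+2$ for $|t|\ge
R_2$. With $\eta=\sqrt\varepsilon$, define
$$\rho_1=\rho+\eta\varphi\ \text{ on }U_1,\qquad
\rho_2=\rho_0+\eta\psi\ \text{ on }U_2.$$
Both functions are strictly plurisubharmonic; the second is the restriction
of such a function on $B\times\C^{k+1}$.

On $\{R<|t|\le2R_2\}$ we have $|\rho-\rho_0|=O(\varepsilon)<\eta$ for small
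$\varepsilon$. Hence $\rho_2>\rho_1+\eta$ for $R<|t|\le R_1$, and
$\rho_1>\rho_2+\eta$ for $R_2\le|t|\le2R_2$. Take a regularized maximum
which equals the maximum when its arguments differ by at least $\eta$
\cite[I.5.18]{De}. Let $\rho'$ be $\rho_2$ on $U_2\cap\{|u|\le R_1^A\}$,
the regularized maximum of $\rho_1$ and $\rho_2$ on $\{R_1\le|t|\le R_2\}$,
and $\rho_1$ elsewhere. Then $\rho'$ is smooth and strictly
plurisubharmonic on $U'$.

Since $f$ is bounded on $\widehat U$, we have
$\eta\varphi=O(\eta|\log\eta|)$ on $U_1$. Therefore $|\rho'-\hr|<\kappa/2$
for small $\varepsilon$. So $F'=\{\rho'\le0\}$ is compact, its boundary
lies in the collar, and $\rho'$ has opposite signs at the two ends of the
collar.

It remains to check that $Y\rho'>0$ on the collar. The function $Y\log|f|$
vanishes on $T$ and is bounded outside $T$. Hence $Y\rho_1=Y\rho+O(\eta)>0$.
Where $\rho_2$ is used we have $|u|\le R_2^A$, so $Y\psi$ is bounded
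independently of $\varepsilon$, and $Y\rho_2=Y\rho_0+O(\eta)>0$. Finally,
the differential of a regularized maximum is a convex combination of the
differentials of its arguments.
\end{proof}

\subsection{Proposition}\label{p:triv}
{\em The canonical bundle of $U'$ and the line bundles of all the curves
$C'_{w'}$ and $C'_e$ are topologically trivial.}

\begin{proof}
It suffices to give trivializations on $U_1$ and $U_2$ whose ratio has a
logarithm on the overlap.

For $C'_{w'}$ use the equations $f_{w'}$ on $U_1$ and $f_{w'}|_B$ on $U_2$.
The ratio $f_{w'}(x,z)/f_{w'}(x,0)$ is a unit on $T$ which equals $1$ for
$z=0$, so it has a logarithm. For $C'_e$ use $t^{A/d_e}$ on $U_1$ and $y_e$
on $U_2$, and apply \eqref{eq:end}.

On $T$ write $\omega=h(x,z)\,\theta\wedge dz$, where $\theta$ is a nowhere
vanishing holomorphic $1$--form on $B$ and $h(x,0)=1$. Up to a constant
factor,
$$\omega_2=\frac{\theta\wedge du}{\prod_{e=1}^k y_e^{d_e-1}}$$
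is the Poincar\'e residue form of the smooth complete intersection
\eqref{eq:P}. So it is holomorphic and nowhere zero. By \eqref{eq:end} and
\eqref{eq:genus}, on the overlap it is $t^{-2g'}\theta\wedge dt$ times a
function which has a logarithm. The same is true of the nowhere vanishing
form $\omega_1=t^{-2g'}\omega$ on $U_1$.
\end{proof}

\section{The proof of Theorem A}

\subsection{}\label{decomp}
We keep the notation of section 3, and verify (\ref{def})(3)--(5) for $F'$.
By (\ref{p:stein}) we may work with $\widehat F'$. It decomposes as
$$\widehat F'=F^\circ\cup_{G\times S^1}P_G,$$
where
$$F^\circ=\widehat F\setminus\bigl(G\times\{|t|<2R\}\bigr),\qquad
P_G=P\cap\{x\in G,\ |u|\le(2R)^A\}.$$
The part of $P_G$ over $D$ is the Milnor fiber $M$. The rest is a bundle
whose fiber $G'$ has genus $g'$ and one boundary component. It is pulled
back by $p$ from the bundle $V_c\cap\{|u|\le(2R)^A\}$ over the annulus
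$\{r\le|y_0|\le r_1\}$. By the choice of $p$, its restriction to $G^\circ$
is $G^\circ\times G'$.

\subsection{Lemma}\label{l:bd}
{\em The domain $F'$ and its curves satisfy {\rm (\ref{def})(3)} and {\rm
(4)} for $\Delta'$.}

\begin{proof}
The boundary of $\widehat F'$ is the union of the exterior of $K$ in
$\Sigma(\Delta)$ and the part of $P_G$ over $K$. The function $p$ has one
simple zero in $G$. Hence $p|_K$ is homotopic, in the annulus above, to a
parametrization of the circle $|y_0|=r$. So the second piece is the
exterior of $K_0$ in $\partial M=\Sigma(d_0,\dots,d_k)$. This
identification preserves $t$ on the boundary torus, and it carries the
boundary of the curve $y_e=0$ to $K_e$.

On the common torus, the circles $t=\text{const}$ are meridians of $K_0$.
They are longitudes of $K$, since $f$ is constant on them. The circles
$x=\text{const}$ are meridians of $K$. They are longitudes of $K_0$, since
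they bound fibers $G'$. All orientations are the complex ones. This proves
(3).

Let $w'\neq w$ be an old leaf. The number of points of $G\cap G_{w'}$ is
the winding number of $f$ along $K_{w'}$, which is the linking number
$\ell_{ww'}$. At each of these points a disc has been replaced by $G'$. So
the new curve has Euler characteristic $\chi_{w'}+\ell_{ww'}(\chi(G')-1)$.
By \eqref{eq:genus} this is \eqref{eq:chi} for $\Delta'$.

For a new leaf $e$, the curve is given over $G$ by the equations
$$y_j^{d_j}=(\alpha_j-\alpha_e)\,p^{d_0}+c_j-c_e\qquad(1\le j\le k,\ j\ne e).$$
Each right hand side has $d_0$ simple zeros, and no two of them have a
common zero. So the Euler characteristic is
$$\frac{A}{d_e}\Bigl(\chi_w-d_0(k-1)+\sum_{j\ne 0,e}\frac{d_0}{d_j}\Bigr).$$
The three terms are the contributions to \eqref{eq:chi} of the old
vertices, of the new node, and of the other new leaves.
\end{proof}

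\subsection{Lemma}\label{l:form} (Cf. \cite[\S6]{NW2}.)
{\em The domain $F'$ is simply connected, and
$$b_2(F')=b_2(F)+b_2(M)+4gg',\qquad\sigma(F')=\sigma(F)+\sigma(M).$$}

\begin{proof}
Since $M$ is simply connected, the fundamental group of the fiber $G'$ dies
in $P_G$, and so does any lift of $\partial D$. Hence $P_G\to G$ induces an
isomorphism of fundamental groups. The van Kampen diagram of $F^\circ\cup
P_G$ is therefore the same as that of $\widehat F=F^\circ\cup(G\times
\text{disc})$, and $\pi_1(F')=1$.

We have
$$\chi(F')=\chi(F)-\chi(G)+\chi(M)+(\chi(G)-1)\chi(G')
=\chi(F)+\chi(M)-1+4gg'.$$
Since $b_1=b_3=0$ for all three manifolds, this gives $b_2(F')$.

Every class in $H_2(F)$ has intersection number zero with the connected
principal curve $G$. So it is represented by a cycle in the interior of
$F^\circ$. The interiors of $F^\circ$, $M$ and $G^\circ\times G'$ are
disjoint. Thus the intersection form of $F'$ contains the orthogonal sum of
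the forms on
$$H_2(F),\qquad H_2(M),\qquad H_1(G^\circ)\otimes H_1(G').$$
The first two are unimodular because the boundaries are homology spheres.
The third is, up to sign, the tensor product of two unimodular symplectic
forms, so it is unimodular of signature zero. The ranks add up to
$b_2(F')$, and the formula for the signature follows.
\end{proof}

\subsection{Theorem}\label{t:main}
{\em Every diagram $\Delta$ has a filling. The contact structure on its
boundary is supported by the open book of each of the knots $K_w$.}

\begin{proof}
The unit ball in $\C^2$ with the two coordinate axes is a filling of the
single edge. Suppose that $\Delta$ has a filling, and that $\Delta'$ is
obtained by grafting. Then $F'$ satisfies (\ref{def})(1)--(4) by
(\ref{p:stein}), (\ref{p:triv}) and (\ref{l:bd}). It satisfies (5) by
(\ref{l:form}), the equality $\sigma(M)=8\lambda(\partial M)$, and the
additivity of $\lambda$. The first statement follows by induction.

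Apply (\ref{l:sl}) to $G_w$, $\omega$ and $f_w$, with $Z=\emptyset$. We get
$\slk(K_w)=-\chi(G_w)=-\chi_w$. The second statement now follows from
(\ref{contact})(1) and (2).
\end{proof}

\subsection{The end of the proof}\label{can}
For $\Sigma=S^3$ take the ball. Otherwise let $\Delta$ and $\tX$ be as in
(\ref{links}). By (\ref{t:main}) and (\ref{contact}), it is enough to show
that $\slk(K_w)=-\chi_w$ also with respect to $\xc$, for one leaf $w$.

Let $H\subset\tX$ be a holomorphic disc with boundary $K_w$, transverse to
$E_w$. Let $\sum k_vE_v$ be the integral cycle numerically equivalent to
the canonical class. By adjunction
$\sum_v(k_v+1)E_v=\sum_v(2-\delta_v)E_v^*$, so
$$k_w+1=\sum_v(2-\delta_v)\,m_{vw}.$$
A line bundle on $\tX$ of degree zero on every $E_v$ is smoothly trivial.
Applying this to $\cO(H+E_w^*)$ and to $\Omega^2_{\tX}(-\sum k_vE_v)$, we
obtain $f$ and $\omega$ as in (\ref{l:sl}), with $Z=E$ and
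$\nu=k_w-m_{ww}$. Since $\delta_w=1$,
$$\slk(K_w)=-(1+k_w-m_{ww})=-\sum_{v\ne w}(2-\delta_v)\,m_{vw}=-\chi_w .$$
This proves Theorem A. \qed

\subsection{Corollary}\label{cor}
{\em Let $(X,o)$ be an isolated complete intersection surface singularity
with integral homology sphere link $\Sigma$, and let $F$ be as in Theorem
A. Then $(X,o)$ satisfies the Casson Invariant Conjecture if and only if
its Milnor fiber is orientation preservingly homeomorphic to $F$. By {\rm
\cite{NO}}, this is the case when $(X,o)$ is of splice type.}

\begin{proof}
Only the `only if' part needs proof. Suppose that the signatures agree. By
(\ref{contact})(3), so do the second Betti numbers. Both intersection forms
are even and unimodular, hence isomorphic if they are indefinite. If they
are definite, they are negative definite, because a vanishing cycle has
square $-2$. Then $p_g=b_2^+/2=0$ \cite{St}, so $(X,o)$ is a rational double
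point, and both forms are $E_8$. A compact simply connected $4$--manifold
with a given homology sphere boundary and an even form is determined by
this form up to homeomorphism \cite{Fr,Bo}.
\end{proof}

\subsection{Example}\label{ex}
Let $\Delta$ have two nodes, each with two leaves of weights $2$ and $3$,
and let the edge between them have weights $1$ and $37$. This is the
example in \cite[\S1]{NW2} of a singularity link which violates the
semigroup condition. The Milnor fiber of $\Sigma(2,3,37)$ has $b_2=72$ and
$\sigma=-48$. By (\ref{l:form}),
$$b_2(F)=76,\qquad\sigma(F)=-48,\qquad b_2^+(F)=14 .$$

We claim that {\em $F$ is not homeomorphic to the Milnor fiber of any
smoothing of any normal surface singularity with this link}. Such a Milnor
fiber has $b_2^+=2p_g$ \cite{St}, so it suffices to show that $p_g\le6$.

The link determines the resolution graph \cite{Ne}. It has two adjacent
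nodes, of weights $-7$ and $-1$, each meeting a $(-2)$--curve and a
$(-3)$--curve. Blow down the $(-1)$--node and its two ends. We obtain a
cuspidal rational curve $E_0$ of arithmetic genus one with $E_0^2=-1$. It
meets a $(-2)$--curve $E_2$ and a $(-3)$--curve $E_3$ transversally, at
distinct smooth points $x_2$ and $x_3$. Put
$$Z_n=nE_0+\lceil n/2\rceil E_2+\lceil n/3\rceil E_3,\qquad
L_n=\cO_{E_0}(-Z_n).$$
Pass from $Z_n$ to $Z_{n+1}$ by adding first $E_0$, and then $E_2$ and
$E_3$ if needed. The latter steps contribute sheaves $\cO_{\mathbb
P^1}(-1)$, which have no cohomology. Hence $p_g\le\sum_{n\geq 0}h^1(L_n)$.

The degree of $L_n$ is $-1$ for $n=1$, zero for $n=0,2,3,4,5,7$, and
positive otherwise. So the sum is at most $7$, and equality requires $L_2$
and $L_3$ to be trivial. But $L_2^3\otimes L_3^{-2}=\cO(x_2-x_3)$ is not
trivial. This proves the claim.

\section{The proof of Theorem B}

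\subsection{Framed factorizations}\label{framed}
Let $G$ be a compact oriented surface of genus $g\ge2$ with one boundary
component, and let $\tau$ be the right-handed Dehn twist along its
boundary. A {\em framing} is a trivialization of $TG$. It assigns a winding
number $\operatorname{rot}(\gamma)$ to every oriented simple closed curve.
The rule $\gamma\mapsto\operatorname{rot}(\gamma)+1$ defines a quadratic
refinement of the intersection form on $H_1(G,\Z/2)$. Two framings are
equivalent under the mapping class group if and only if these quadratic
forms have the same Arf invariant \cite{Ka}.

Call a word in right-handed Dehn twists {\em admissible} if all its curves
have winding number zero. These curves are nonseparating, since separating
curves have odd winding number. The Lefschetz fibration over the disc
defined by such a word is a Stein filling of the contact structure
supported by its boundary open book \cite{LP,AO,Pl}. Its first Chern class
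is represented by the cocycle whose values on the $2$--handles are the
winding numbers \cite[(2.3)]{Go}, \cite[\S3]{EO}. Thus its canonical bundle
is trivial.

\subsection{Brieskorn words}\label{words}
Let $d=(d_1,\dots,d_k)$ be pairwise coprime integers greater than $1$, with
$k\geq 2$ and product $A$. Let $g(d)$ be the genus given by
\eqref{eq:genus}; we assume $g(d)\geq 2$. Put
$$a(d)=\frac1{24}\Bigl(1+(k-1)A^2-\sum_{e=1}^kA^2/d_e^2\Bigr).$$
Write $M_m$ for the Milnor fiber \eqref{eq:M} with $d_0=m$. The knot
$K_0\subset\partial M_1=\Sigma(1,d)$ is fibered by $y_0$, with fiber $G$ of
genus $g(d)$. Its monodromy $h$ is induced by the $\C^*$--action, and
$h^A=\tau$. Its Alexander polynomial is \cite[\S12]{EN}
$$(1-s)(1-s^A)^{k-1}\Big/\prod_{e=1}^k(1-s^{A/d_e}).$$
After symmetrization, half of its second derivative at $s=1$ is $a(d)$.

The manifold $M_m$ is the $m$--fold cyclic cover of $M_1$ branched along
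the smooth fiber $y_0=0$. So the open book of $K_0$ in $\Sigma(nA+1,d)$ has
monodromy $h\tau^n$. It supports $\xc$ \cite{CNP}. This manifold is the
result of $-1/n$ surgery on $K_0\subset\Sigma(1,d)$, and Casson's surgery
formula \cite{Sa} gives
\begin{equation}\label{eq:casson}
\lambda(\Sigma(nA+1,d))=\lambda(\Sigma(1,d))-n\,a(d).
\end{equation}

Frame $G$ by the $1$--form $\omega/dy_0$, where $\omega$ is a nowhere
vanishing holomorphic $2$--form on $M_1$. A small holomorphic morsification
of $y_0$ writes $h$ as a word $W$ in right-handed Dehn twists. The
Lefschetz fibration of $W^m$ is diffeomorphic to $M_m$.

\subsection{Lemma}\label{l:words}
{\em The word $W$ is admissible, and $W^A$ has length
$$2g(d)\,(g(d)-1)+12\,a(d).$$
The Arf invariant of the framing is $a(d)$ modulo $2$.}

\begin{proof}
The framing is defined on all the fibers of the morsification, away from
its critical points. So parallel transport preserves winding numbers. Near
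a critical point, on a fiber $x_1x_2=\text{const}$, the framing form is a
unit times $dx_1/x_1$. Hence the vanishing cycle has winding number zero.

For each pair $e<j$, the function $y_0$ has $A/d_ed_j$ critical points of
type $y_e^{d_e}-y_j^{d_j}$ on $M_1$, and it has no others. Put
$q_e=1-1/d_e$. Then $W^A$ has length $L=A^2\sum_{e<j}q_eq_j$. We have
$$A\sum q_e=2g(d)-1+A,\qquad \sum q_e^2=2\sum q_e-k+\sum d_e^{-2}.$$
Therefore
$$2L=A^2\Bigl(\sum q_e\Bigr)^2-A^2\sum q_e^2=(2g(d)-1)^2+24\,a(d)-1,$$
as asserted.

The Seifert form of $K_0$ gives a second quadratic refinement
$\gamma\mapsto\operatorname{lk}(\gamma,\gamma^+)$ on $H_1(G,\Z/2)$. Let
$\gamma$ be a vanishing cycle. Its thimble, capped off in $\partial M_1$,
has self-intersection congruent to $\operatorname{lk}(\gamma,\gamma^+)+1$
modulo $2$. The form of $M_1$ is even, so both refinements take the value
$1$ on $\gamma$. The vanishing cycles generate $H_1(G)$ because $M_1$ is
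simply connected. Hence the two refinements agree. The Arf invariant of the
knot is half the second derivative at $1$ of its symmetrized Alexander
polynomial, modulo $2$ \cite{Le,Sa}.
\end{proof}

\subsection{Proposition}\label{p:subst}
{\em Assume that $g(d)=g(d')\ge2$ and $a(d)\equiv a(d')\pmod2$. Let
$\Sigma=\Sigma(nA+1,d)$ and $0\le j\le n$. Then $(\Sigma,\xc)$ has a simply
connected Stein filling $F_j$ with trivial canonical bundle and
$$\sigma(F_j)=8\lambda(\Sigma)-8j\,\bigl(a(d')-a(d)\bigr).$$}

\begin{proof}
By (\ref{l:words}) and (\ref{framed}), the framed fibers associated with
$d$ and $d'$ can be identified. Then $d'$ provides a second admissible word
$W'$ on $G$ with product $\tau$, namely the $A'$--th power of its own
monodromy word. Let $F_j$ be the Lefschetz fibration of
$$W\cdot(W^A)^{n-j}\cdot(W')^j .$$
This word is admissible and has product $h\tau^n$. So $F_j$ is a Stein
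filling of $(\Sigma,\xc)$ with trivial canonical bundle. It is simply
connected, since it is obtained from $M_1$ by attaching $2$--handles.

The filling $F_0$ is diffeomorphic to the Milnor fiber, so
$\sigma(F_0)=8\lambda(\Sigma)$. By (\ref{l:words}),
$\chi(F_j)-\chi(F_0)=12j\,(a(d')-a(d))$. By (\ref{contact})(3), the number
$2\chi(F_j)+3\sigma(F_j)$ does not depend on $j$.
\end{proof}

\subsection{The end of the proof}
The pairs $(3,5)$ and $(2,9)$ both have $g=4$, and they have $a=8$ and
$a=10$ respectively. Applying (\ref{p:subst}) in both directions, with
$n=j=1$, gives the two examples in Theorem B.

Now let $d$ consist of $k\geq2$ distinct primes congruent to $1$ modulo
$16$, and write $g=g(d)$. Then $2g\equiv0$ and $24\,a(d)\equiv0$ modulo
$16$. So $8$ divides $g$, and $a(d)$ is even. Put $d'=(2,2g+1)$. It has the
same genus, and $a(d')=g(g+1)/2$ is also even. Moreover,
$$a(d)\le\frac{(k-1)A^2}{24},\qquad
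a(d')\ge\frac{g^2}2\ge\frac{A^2}{8}\Bigl(\frac{16k}{17}-1\Bigr)^2 .$$
Hence $Q=a(d')/a(d)$ tends to infinity with $k$.

By (\ref{p:subst}) and \eqref{eq:casson},
$$\frac{\sigma(F_j)}{8\lambda(\Sigma)}
=1+\frac{j\,(a(d')-a(d))}{n\,a(d)-\lambda(\Sigma(1,d))}.$$
As $n\to\infty$ with $0\le j\le n$, these numbers become dense in $[1,Q]$.
Interchanging $d$ and $d'$ gives ratios which are dense in $[1/Q,1]$.
Letting $k\to\infty$ proves Theorem B. \qed

\end{document}
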